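\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{{\sc Condition}}
\newcommand{\At}{\tilde A}
\newcommand{\Bt}{\tilde B}
\newcommand{\Ct}{\tilde C}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\fnorm}[1]{\lVert #1\rVert_\infty}

\begin{document}
\title[The optimal constant for the P\'olya urn]{The optimal constant in the Beta approximation for the P\'olya urn model and generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the fraction of red balls among the first $n$ draws from a P\'olya urn and let $Z\sim Beta(a,b)$ be its limit. For all $a,b>0$ we determine the smallest constant $K(a,b)$ such that the Wasserstein distance between $W_n$ and $Z$ is at most $K(a,b)/n$ for every $n$. It equals $E\abs{U+(a-(a+b)Z)/2}$, where $U$ is uniform on $[-1/2,1/2]$ and independent of $Z$, and it is also the limit of $n$ times the distance. This removes the second derivative of the test function from a theorem of D\"obler and gives the best possible form of the bounds of Goldstein and Reinert and of later authors. We obtain it from a theorem on all exchangeable Bernoulli sequences whose mixing variable has log-concave log-odds. The proof reduces the bound, by a Stein identity, to a Riccati differential inequality and constructs a solution of this inequality.
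\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The fraction $W_n$ of red balls drawn from a two-colour P\'olya urn converges to a Beta distributed random variable $Z$, and this limit theorem has become the standard test case for Stein's method with a Beta target. D\"obler \cite{Doe} used exchangeable pairs to bound $\abs{E[h(W_n)]-E[h(Z)]}$ by $n^{-1}$ times an explicit combination of $\fnorm{h'}$ and $\fnorm{h''}$. Goldstein and Reinert \cite{GR} compared Stein operators to obtain an explicit bound of order $n^{-1}$ in the Wasserstein distance $d_W$, and they showed that this order is exact.

Later work has widened the scope and lowered the constants. Mijoule, Peccati and Swan \cite{MPS} proved explicit upper and lower Wasserstein bounds of order $n^{-1}$ for exchangeable Bernoulli sequences with a smooth mixing density, and Dolera and Favaro \cite{DF} treated the Kolmogorov distance in that setting. Janson \cite{Jan} established the order $n^{-1}$ in all minimal $L_p$ metrics and for any number of colours. Further Wasserstein constants for the urn are due to Germain and Swan \cite{GS} and to Rapin and Swan \cite{RS}. The latter paper also contains a first order expansion for smooth test functions. As far as we know, the best constant in the Wasserstein bound has remained unknown.

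In this paper we find that constant for all parameters. We show that $n\,d_W(W_n,Z)$ converges, we identify its limit, and we prove that the sequence never exceeds this limit. The last assertion is the main point. It leaves no room for a remainder term, so that the estimates in its proof have to capture the sign of the error at the next order, for every $n$ and up to the end points of the unit interval. The only property of the Beta distribution that we need is the monotonicity of the coefficient $\gamma$ in its Stein operator $y(1-y)g'(y)+\gamma(y)g(y)$. Hence, the result holds for every mixing distribution in the framework of \cite[Section 3]{Doe} whose Stein operator has the leading coefficient $y(1-y)$.

Section \ref{urn} states the result for the urn and explains the form of the constant. Section \ref{general} contains the general theorem and the construction on which it rests. In Section \ref{beta} we return to the Beta distribution and evaluate the constant. The proofs of the propositions needed for the construction are collected in Section \ref{proofs}.

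\section{The P\'olya urn model and motivation of the constant}\label{urn}
Fix $a,b>0$ and let $S_n$ count the red balls among the first $n$ draws, where, given the past, draw number $n+1$ is red with probability $(a+S_n)/(a+b+n)$. In the classical urn, $a$ and $b$ are the initial numbers of red and white balls divided by the number of balls added per draw. It is well known that $W_n:=S_n/n$ converges almost surely to some $Z\sim Beta(a,b)$ and that
\begin{equation}\label{mixture}
\mathcal L(S_n\,|\,Z)=Bin(n,Z)\,.
\end{equation}
We write $\fnorm{h'}$ for the smallest Lipschitz constant of $h$, so that
\[d_W(W_n,Z)=\sup_{\fnorm{h'}\leq1}\bigl|E[h(W_n)]-E[h(Z)]\bigr|=\int_0^1\bigl|P(W_n\leq y)-P(Z\leq y)\bigr|dy\,.\]
With $U$ uniformly distributed on $[-1/2,1/2]$, put
\begin{equation}\label{Psi}
\Psi(t):=E\Bigl|U+\frac t2\Bigr|=\begin{cases}(1+t^2)/4,&\abs t\leq1\\ \abs t/2,&\abs t>1\end{cases}
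\end{equation}
and
\[K(a,b):=E\bigl[\Psi\bigl(a-(a+b)Z\bigr)\bigr]\,.\]

\begin{theorem}\label{mt}
For all $a,b>0$, all $n\geq1$ and each Lipschitz function $h$ on $[0,1]$,
\[\bigl|E[h(W_n)]-E[h(Z)]\bigr|\leq\frac{K(a,b)}{n}\fnorm{h'}\,.\]
The constant is optimal for every pair $(a,b)$. More precisely,
\[\sup_{n\geq1}\,n\,d_W(W_n,Z)=\lim_{n\to\infty}n\,d_W(W_n,Z)=K(a,b)\,.\]
\end{theorem}

We prove this in Section \ref{beta}, where we also show that
\[K(a,b)\leq\frac{(a+1)(b+1)}{4(a+b+1)}\,,\]
with equality if and only if $a,b\leq1$. For example, as $a=b\downarrow0$ the bound of Theorem \ref{mt} on $d_W$ tends to $\frac1{4n}$, while that of \cite{GR} tends to $\frac9{2n}$, as computed in \cite[Section 2]{Doe}.

To see where $K(a,b)$ comes from, let $p$ be the density of $Z$, let $\gamma(y)=a-(a+b)y$ and let $\{\cdot\}$ denote the fractional part. We will show that
\begin{equation}\label{local}
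n\bigl(P(W_n\leq y)-P(Z\leq y)\bigr)=p(y)\Bigl(\frac{\gamma(y)}2+\frac12-\{ny\}\Bigr)+o(1)\,.
\end{equation}
A fixed smooth test function only detects the term $\gamma/2$, which is the Voronovskaya correction appearing in \cite{RS}. A Lipschitz function may oscillate on the scale $1/n$ and also detects the sawtooth term. This produces the uniform variable in \eqref{Psi}, just as in Esseen's mean central limit theorem for lattice distributions \cite{Ess}.

\section{The general approach}\label{general}
From now on, $Z$ is a random variable with values in $(0,1)$, $S_n$ satisfies \eqref{mixture} and $W_n=S_n/n$. Monotonicity is meant in the weak sense, and $t^\pm=\max(\pm t,0)$. We assume the following throughout.

\begin{cond}\label{cond}
The law of $Z$ has a density $p$ which is positive and locally absolutely continuous on $(0,1)$. With $I(y):=y(1-y)p(y)$, there is a decreasing function $\gamma$ such that $I'=\gamma p$ almost everywhere.
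\end{cond}

The density of $\log(Z/(1-Z))$ at the point $\log(y/(1-y))$ is $I(y)$, and its logarithmic derivative there is $\gamma(y)$. So Condition \ref{cond} says that this density is positive and log-concave. In particular, $I$ is unimodal, and
\begin{equation}\label{Iprop}
I(0+)=I(1-)=0\,,\qquad E[\gamma(Z)]=0\,,\qquad E\abs{\gamma(Z)}=2\max I<\infty\,.
\end{equation}

\begin{theorem}\label{gt}
Assume Condition \ref{cond} and let $K:=E[\Psi(\gamma(Z))]$. Then
\[d_W(W_n,Z)\leq\frac Kn\quad\text{for all }n\geq1\qquad\text{and}\qquad\lim_{n\to\infty}n\,d_W(W_n,Z)=K\,.\]
\end{theorem}

\begin{remark}
The constant in the upper bound of \cite{MPS} is
\[C_2=E\bigl[\abs{1-2Z}+Z^2+(1-Z)^2\bigr]+\int_0^1y(1-y)\abs{p'(y)}dy+\frac3{\sqrt{2\pi e}}\,.\]
Since $\gamma p=(1-2y)p+y(1-y)p'$ and $\Psi(t)\leq\frac14+\frac12\abs t$, we always have $K<C_2/2$. On the other hand, \cite{MPS} does not require $\gamma$ to be monotone. We do not know whether the upper bound in Theorem \ref{gt} holds without this hypothesis.
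\end{remark}

The easier half of the theorem is the next proposition. Its proof, like those of Propositions \ref{mono}, \ref{kernel} and \ref{cells}, can be found in Section \ref{proofs}.

\begin{prop}\label{lower}
We have $\liminf_{n\to\infty}n\,d_W(W_n,Z)\geq K$.
\end{prop}

For the upper bound we fix $n$ and work on $(0,n)$ with the functions
\[\eta(x):=\frac{x(n-x)}n\,,\quad\rho(x):=\frac x{n-x}\,,\quad u(x):=\frac1x-\frac1n\,,\quad w(x):=\frac1{n-x}-\frac1n\,.\]
They satisfy
\begin{equation}\label{ids}
\eta\rho'=\rho\,,\quad\eta u'=-u\,,\quad\eta w'=w\,,\quad uw=\frac1{n^2}\,,\quad\frac1\eta=u+w+\frac2n\,.
\end{equation}
We call $(k,k+1)$, $0\leq k\leq n-1$, the $k$-th \textit{cell}. Let $F$ be the distribution function of $nZ$ and let $G_k:=P(S_n\leq k)$. As $F$ is strictly increasing, there is a unique $\theta_k\in[0,1]$ with $F<G_k$ on $(k,k+\theta_k)$ and $F>G_k$ on $(k+\theta_k,k+1)$. Put $\beta_k:=1-\theta_k$.

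\begin{prop}\label{mono}
We have $\beta_0\leq\beta_1\leq\ldots\leq\beta_{n-1}$.
\end{prop}

For $x$ in the $k$-th cell we abbreviate
\[z=x-k\,,\quad\beta=\beta_k\,,\quad\theta=1-\beta\,,\quad c=1-2\beta\,,\quad\Lambda(x)=2\min\bigl(\beta z,\theta(1-z)\bigr)\,.\]
The tent function $\Lambda$ has integral $\beta\theta$ over the cell. Let $Y_x\sim Bin(n,x/n)$ and
\[\kappa_j(x):=E(Y_x-j)^+-(x-j)^+\geq0\,,\qquad0\leq j\leq n\,.\]
Note that $\kappa_0=\kappa_n=0$ and $\kappa_j(x)=\kappa_{n-j}(n-x)$.

Let $h$ be a continuous function which, on each cell, has slope $-1$ for $z<\theta$ and slope $1$ for $z>\theta$. Then $E[h(S_n)]-E[h(nZ)]=\sum_k\int_k^{k+1}\abs{F-G_k}dx=n\,d_W(W_n,Z)$. The function $h+\Lambda$ agrees with $h$ at the integers and has slope $2\beta_k-1$ on the $k$-th cell. Hence, $V(x):=E[h(Y_x)]-h(x)$ satisfies
\begin{equation}\label{V}
n\,d_W(W_n,Z)=E[V(nZ)]\qquad\text{and}\qquad V=\Lambda+2\sum_{j=1}^{n-1}(\beta_j-\beta_{j-1})\kappa_j\geq0\,.
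\end{equation}
We bound this expectation by means of a Riccati inequality, a device which is familiar from proofs of Hardy inequalities.

\begin{prop}\label{riccati}
Let $N:(0,n)\to[0,1]$ be locally absolutely continuous, apart from at most one jump, which is upward. If
\begin{equation}\label{ric}
\eta N'+N(1-N)\geq V\quad\text{almost everywhere,}
\end{equation}
then $E[V(nZ)]\leq K$.
\end{prop}

\begin{proof}
We have $\eta(x)F'(x)=I(x/n)$, and this function has derivative $\gamma(x/n)F'(x)$. Multiply \eqref{ric} by $F'$ and integrate by parts. The boundary terms vanish by \eqref{Iprop} and the jump contributes a nonpositive term. Thus,
\[E[V(nZ)]\leq E\bigl[N(nZ)\bigl(1-N(nZ)-\gamma(Z)\bigr)\bigr]\,.\]
Now use $\max_{0\leq s\leq1}s(1-s-t)=\Psi(t)-t/2$ and $E[\gamma(Z)]=0$.
\end{proof}

If $n=1$, then $V=\Lambda\leq2x(1-x)$ and $N(x)=x$ solves \eqref{ric}. So let $n\geq2$. The following construction uses nothing about $(\beta_k)$ except that it is an increasing sequence in $[0,1]$. We first treat the sum in \eqref{V} together with the cell averages $\beta\theta$ of $\Lambda$, and then add a correction for $\Lambda-\beta\theta$.

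Let $\nu_j(dx):=2\kappa_j(x)\eta(x)^{-1}dx$ and, for $\abs\tau\leq1$, define
\[N_{j,\tau}(x):=\begin{cases}\rho(x)^{-\tau}\int_0^x\rho^\tau d\nu_j\,,&x<j\\[3pt]
1-\rho(x)^{-\tau}\int_x^n\rho^\tau d\nu_j\,,&x>j\,.\end{cases}\]
Then $N_{n-j,-\tau}(n-x)=1-N_{j,\tau}(x)$ and, for $x\neq j$,
\begin{equation}\label{levelode}
\eta N_{j,\tau}'+\tau N_{j,\tau}=2\kappa_j+\tau1_{\{x>j\}}\,.
\end{equation}
For $1\leq j\leq n-1$, the jump of $N_{j,\tau}$ at $j$ equals $1-M_j(\tau)$, where
\[M_j(\tau):=\rho(j)^{-\tau}\int_0^n\rho^\tau d\nu_j=M_{n-j}(-\tau)\,.\]

\begin{prop}\label{kernel}
\begin{enumerate}[{\normalfont(a)}]
\item For $1\leq j\leq n-1$ and $0\leq\tau\leq1$,
\[M_j(\tau)-1\leq-\frac{1-\tau}7\bigl(u(j)+w(j)\bigr)+\frac\tau6w(j)+\frac{3\tau^2-1}{6n}\,.\]
\item For $\abs\tau\leq1$ we have $0\leq N_{j,\tau}\leq1$. If $j\leq n-2$ and $x>j$, then $N_{j,\tau}(x)\geq1-\frac89\rho(j)/\rho(x)$. If $j\geq2$ and $x<j$, then $N_{j,\tau}(x)\leq\frac89$.
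\item If $x<1\leq j$ and $0\leq\tau\leq1$, then $N_{j,\tau}(x)\leq\frac12$.
\end{enumerate}
\end{prop}

For $0<v<1$ let $j(v):=\#\{k:\beta_k\leq v\}$ and put
\[N_v:=N_{j(v),1-2v}\,,\qquad\bar N:=\int_0^1N_v\,dv\,.\]
It is convenient to set $N_v:=0$ for $v\geq1$. On the $k$-th cell, $x>j(v)$ holds if and only if $v<\beta_k$. Integrating \eqref{levelode} over $v$, we therefore get
\begin{equation}\label{barode}
\eta\bar N'+\int_0^1(1-2v)N_v\,dv=V-\Lambda+\beta\theta\,.
\end{equation}

To compensate the jumps of $\bar N$ we integrate the bound of Proposition \ref{kernel} (a). For $0\leq\beta\leq\frac12$ let
\[A:=\frac{\beta^2}7\,,\qquad B:=\frac5{168}+\frac{\beta\theta}6-\frac{\beta^2}7\,,\qquad C:=\frac{\beta\theta c}3\]
and
\[D(x,\beta):=-Au(x)+Bw(x)+\frac Cn\,.\]
For $\beta\geq\frac12$ let $D(x,\beta):=-D(n-x,1-\beta)$. The two definitions agree at $\beta=\frac12$, where $A=B=\frac1{28}$ and $C=0$. For $\beta\leq\frac12$, the derivative $\partial_\beta D(j,\beta)$ is exactly the bound of Proposition \ref{kernel} (a) with $\tau=c$. By symmetry, $\partial_\beta D(j,\beta)\geq M_j(1-2\beta)-1$ for all $\beta\in[0,1]$. As the jump of $\bar N$ at $j$ is $\int_{\beta_{j-1}}^{\beta_j}(1-M_j(1-2v))dv$, it follows that
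\begin{equation}\label{jump}
N_j^-:=\bar N(j-)+D(j,\beta_{j-1})\leq\bar N(j+)+D(j,\beta_j)=:N_j^+\,,\qquad1\leq j\leq n-1\,.
\end{equation}

Next we define the correction $e$. On a cell with $1\leq k\leq n-2$ and $\beta_k\leq\frac12$, let
\begin{equation}\label{einner}
e(x):=D(x,\beta)-\frac{\omega(z)}{\eta(x)}\,,\qquad\omega(z):=\begin{cases}\beta z(\theta-z),&z\leq\theta\\-\theta(1-z)(z-\theta),&z>\theta\,.\end{cases}
\end{equation}
Here $\omega(0)=\omega(1)=0$ and $\omega'=\beta\theta-\Lambda$. On the cell $(0,1)$, whatever the value of $\beta_0$, let
\begin{equation}\label{efirst}
e(x):=\beta\min\Bigl(\frac{3x}2-1,\frac{c^+}2\Bigr)\,.
\end{equation}
On these cells put
\[N:=\bar N+e\qquad\text{and}\qquad R:=\eta N'+N(1-N)-V\,.\]
We only need that the residual $R$ is nonnegative in an integrated sense.

\begin{prop}\label{cells}
\begin{enumerate}[{\normalfont(a)}]
\item If $1\leq k\leq n-2$ and $\beta_k\leq\frac12$, then $\int_k^xR\,d\rho\geq0$ for $k\leq x\leq k+1$.
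\item We have $\int_0^xR\,d\rho\geq0$ for $0\leq x\leq1$, and $\int_0^1R\,d\rho\geq\rho(1)\bigl(e(1-)-D(1,\beta_0)\bigr)$.
\end{enumerate}
\end{prop}

The passage from here to \eqref{ric} is the argument behind the Hille--Wintner comparison theorem, see \cite{Hil}.

\begin{proof}[Proof of Theorem \ref{gt}]
By Propositions \ref{lower} and \ref{riccati} and by \eqref{V}, it remains to solve \eqref{ric} for $n\geq2$. By Proposition \ref{mono} there is an $m\in\{1,\ldots,n-1\}$ with $\beta_k\leq\frac12$ for $1\leq k<m$ and $\beta_k\geq\frac12$ for $m\leq k\leq n-2$. For $0<x\leq m$ define
\[\hat N(x):=\frac1{\rho(x)}\int_0^x(V+N^2)\,d\rho\geq0\,.\]
On each cell we have $d(\rho N)=(\eta N'+N)d\rho$, and hence $d\bigl(\rho(N-\hat N)\bigr)=R\,d\rho$. Since $N$ is bounded, Proposition \ref{cells} (b) gives $\hat N\leq N$ on $(0,1)$ and $\hat N(1)\leq N_1^-$. For $1\leq k<m$ we have $N(k+)=N_k^+$ and $N((k+1)-)=N_{k+1}^-$. So \eqref{jump} and Proposition \ref{cells} (a) show inductively that $0\leq\hat N\leq N$ on all cells in $(0,m)$, and that $\hat N(m)\leq N_m^-$. Consequently,
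\[\eta\hat N'+\hat N=V+N^2\geq V+\hat N^2\,,\]
that is, $\hat N$ solves \eqref{ric} on $(0,m)$.

Now apply the same construction to the sequence $\beta_k^*:=1-\beta_{n-1-k}$, with $n-m$ in place of $m$. For this sequence $V^*(x)=V(n-x)$ and $\bar N^*(x)=1-\bar N(n-x)$. Thus, $\hat N(x):=1-\hat N^*(n-x)$ solves \eqref{ric} on $(m,n)$, is at most $1$ there, and satisfies $\hat N(m+)\geq N_m^+$. By \eqref{jump}, the jump of $\hat N$ at $m$ is nonnegative.

Finally, as $V\geq0$, \eqref{ric} shows that $\hat N$ increases wherever it lies outside $[0,1]$. A value greater than $1$ would thus persist up to $n$, and a negative value would persist back to $0$. Both are impossible, so $0\leq\hat N\leq1$ and Proposition \ref{riccati} applies.
\end{proof}

\section{The optimal constant for the Beta distribution}\label{beta}

\begin{proof}[Proof of Theorem \ref{mt}]
For $Z\sim Beta(a,b)$ the function $I$ is a multiple of $y^a(1-y)^b$. Hence, Condition \ref{cond} holds with $\gamma(y)=a-(a+b)y$, and Theorem \ref{gt} applies with $K=K(a,b)$.
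\end{proof}

\begin{cor}\label{values}
For all $a,b>0$,
\[K(a,b)\leq\min\Biggl(\frac{(a+1)(b+1)}{4(a+b+1)},\ \frac12\sqrt{\frac13+\frac{ab}{a+b+1}}\Biggr)\,,\]
and $K(a,b)$ equals the first term if and only if $a,b\leq1$. Moreover,
\[\max\Bigl(\frac14,\mu\Bigr)\leq K(a,b)\leq\frac14+\mu\,,\qquad\text{where}\quad\mu:=\frac{\Gamma(a+b)\,a^ab^b}{\Gamma(a)\Gamma(b)(a+b)^{a+b}}\,.\]
\end{cor}

\begin{proof}
The variable $\gamma(Z)$ has support $[-b,a]$, mean $0$ and variance $ab/(a+b+1)$, and $E\abs{\gamma(Z)}=2\mu$ by \eqref{Iprop}. The square root bound is the Cauchy--Schwarz inequality. The other claims follow from $\Psi\geq\frac14$ and from
\[4\Psi(t)=1+t^2-\bigl((\abs t-1)^+\bigr)^2=2\abs t+\bigl((1-\abs t)^+\bigr)^2\,.\qedhere\]
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Let $L_{2n}$ be the last zero of a simple symmetric random walk up to time $2n$. Then $L_{2n}/2$ has the law of $S_n$ with $a=b=\frac12$. So, for $Z$ with the arcsine law,
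\[d_W\Bigl(\frac{L_{2n}}{2n},Z\Bigr)\leq\frac9{32\,n}\,,\]
and $9/32$ is best possible. The bound in \cite[Theorem 1.2]{GR}, later sharpened in \cite{RS}, is $\frac{27}{2n}+\frac8{n^2}$.
\item If $h'$ is Lipschitz, as in \cite[Theorem 2.1]{Doe}, Theorem \ref{mt} can be combined with the classical estimate for Bernstein polynomials, $\abs{E[h(W_n)|Z]-h(Z)}\leq\fnorm{h''}Z(1-Z)/(2n)$. This yields
\[\bigl|E[h(W_n)]-E[h(Z)]\bigr|\leq\frac1n\min\Bigl(K(a,b)\fnorm{h'},\ \frac{ab\,\fnorm{h''}}{2(a+b)(a+b+1)}\Bigr)\,.\]
The second constant is also optimal, as $h(y)=y^2$ shows.
\item Optimality in Theorem \ref{mt} refers to constants that do not depend on $n$. If $n$ is small compared with $a+b$, the elementary bound $d_W(W_n,Z)\leq(E[Z(1-Z)]/n)^{1/2}$ from \cite{MPS} can be smaller.
\end{enumerate}
\end{remark}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $F_Z$ be the distribution function of $Z$, let $p$ be differentiable at $y\in(0,1)$ and put $k=\lfloor ny\rfloor$. Then $P(W_n\leq y)=E[F_Z(T)]$ with $T\sim Beta(k+1,n-k)$, and
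\[E[T-y]=\frac{1-y-\{ny\}}{n+1}\,,\qquad nE(T-y)^2\to y(1-y)\,,\qquad E(T-y)^4=O(n^{-2})\,.\]
For each $\varepsilon>0$, the remainder in the second order Taylor expansion of $F_Z$ at $y$ is bounded by $\varepsilon(T-y)^2+C_\varepsilon(T-y)^4$. Since $\gamma p=(1-2y)p+y(1-y)p'$, this proves \eqref{local} for almost every $y$. By Egorov's theorem, \eqref{local} holds uniformly on sets $J\subseteq(0,1)$ of Lebesgue measure arbitrarily close to $1$. Averaging over the period of $\{ny\}$ gives
\[\liminf_{n\to\infty}n\,d_W(W_n,Z)\geq\lim_{n\to\infty}\int_Jp(y)\Bigl|\frac{\gamma(y)}2+\frac12-\{ny\}\Bigr|dy=\int_J\Psi(\gamma(y))p(y)dy\,.\]
Indeed, the last equality is clear if $p1_J$ and $\gamma p1_J$ are step functions, and it follows in general by approximation in $L^1$. Now let the measure of $J$ tend to $1$.
\end{proof}

For the next proof we need a theorem of Elezovi\'c, Giordano and Pe\v cari\'c \cite[Theorem 1]{EGP}. For $\abs\tau<1$ and $x\geq0$ let
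\[H_\tau(x):=\Bigl(\frac{\Gamma(x+1+\tau)}{\Gamma(x+1)}\Bigr)^{1/\tau}\,,\]
interpreted as a limit if $\tau=0$. Their theorem states that $H_\tau(x)-x$ is convex and decreasing in $x$. By Stirling's formula its limit is $(1+\tau)/2$. Hence,
\begin{equation}\label{egp}
H_\tau(x+1)\leq H_\tau(x)+1\qquad\text{and}\qquad H_\tau(x)\geq x+\frac{1+\tau}2\,.
\end{equation}
We combine this with a sign change argument as in the theory of total positivity \cite{Kar}.

\begin{proof}[Proof of Proposition \ref{mono}]
Let $k\leq n-2$ and $t\in(k,k+1)$ with $F(t)>G_k$. It suffices to show that $F(t+1)\geq G_{k+1}$, since this implies $\theta_{k+1}\leq\theta_k$.

For $0\leq i\leq n-1$ let $U_i/n\sim Beta(i+1,n-i)$, so that $G_i=E[F(U_i)]$. For $\abs\tau<1$ let $\varphi:=(\rho^\tau-1)/\tau$, or $\varphi:=\log\rho$ if $\tau=0$, and define $t_i$ by $\varphi(t_i)=E[\varphi(U_i)]$. Evaluating the Beta integral, we find that
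\[t_i=\frac{nH_\tau(i)}{H_\tau(i)+H_{-\tau}(n-1-i)}\,.\]
Thus, $t_k$ is continuous in $\tau$ and tends to $k$ as $\tau\to-1$ and to $k+1$ as $\tau\to1$. We fix $\tau$ such that $t_k=t$. By the stochastic ordering of the $U_i$ and by \eqref{egp},
\begin{equation}\label{step}
t_k\leq t_{k+1}\leq\frac{n(H_\tau(k)+1)}{H_\tau(k)+H_{-\tau}(n-1-k)}\leq t_k+1\,.
\end{equation}

As a function of $\varphi$, $F$ has the derivative $\Phi(x)=I(x/n)\rho(x)^{-\tau}$, and
\[\Phi'(x)=\bigl(\gamma(x/n)-\tau\bigr)F'(x)\rho(x)^{-\tau}\]
changes sign at most once, from $+$ to $-$. Taylor's formula in the variable $\varphi$ yields
\[G_i-F(t_i)=\int_0^nL_i\Phi'dx\,,\qquad L_i(x):=\begin{cases}\int_0^xP(U_i\leq s)d\varphi(s),&x\leq t_i\\[2pt]\int_x^nP(U_i>s)d\varphi(s),&x\geq t_i\,.\end{cases}\]
The integral converges absolutely, because $\Phi'$ has constant sign near each end point and $F(U_i)$ and $\varphi(U_i)$ are integrable. The function $L_i$ is positive and continuous.

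The ratio of the densities of $U_{k+1}$ and $U_k$ is a multiple of $\rho$ and so is increasing. This property is preserved when numerator and denominator are integrated over $(0,x)$, or over $(x,n)$, against a positive measure. Hence, $L_{k+1}/L_k$ is increasing on $(0,t_k]$ and on $[t_{k+1},n)$. It is increasing on $[t_k,t_{k+1}]$ too, since there $L_{k+1}$ increases and $L_k$ decreases.

By assumption, $\int L_k\Phi'<0$. If $\Phi'$ changes sign at $x_0$, then
\[\int_0^nL_{k+1}\Phi'dx\leq\frac{L_{k+1}(x_0)}{L_k(x_0)}\int_0^nL_k\Phi'dx<0\,,\]
and otherwise $\Phi'\leq0$. In both cases $G_{k+1}\leq F(t_{k+1})\leq F(t+1)$ by \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We begin with (a). For $1\leq j\leq n-1$ put
\[g(t):=\log t-\frac{\Gamma'(t)}{\Gamma(t)}-\frac1{2t}\,,\qquad\lambda_j:=\frac{2nj}{n-j}\bigl(g(j)-g(n)\bigr)\,,\qquad\Delta_j:=\frac1{6j}+\frac1{6n}-\lambda_j\,.\]
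Binet's formula $g(t)=2\int_0^\infty s(s^2+t^2)^{-1}(\exp(2\pi s)-1)^{-1}ds$ shows that
\[\lambda_j=\Bigl(\frac1{6j}+\frac1{6n}\Bigr)E\Bigl[\frac1{(1+\xi^2/j^2)(1+\xi^2/n^2)}\Bigr]>0\,,\]
where $\xi$ has the density $24s/(\exp(2\pi s)-1)$ on $(0,\infty)$ and $E[\xi^2]=\frac1{10}$. Hence,
\[0\leq j\Delta_j\leq\frac1{60}\Bigl(1+\frac jn\Bigr)\Bigl(\frac1{j^2}+\frac1{n^2}\Bigr)\,,\]
and we obtain
\begin{equation}\label{Delta}
0\leq j\Delta_j\leq\frac1{60}\quad\text{for }j\geq2\,,\qquad0\leq\Delta_1\leq\frac1{42}\,.
\end{equation}
The preceding estimate gives the bound on $\Delta_1$ only for $n\geq4$. For $n=2$ we have $\Delta_1=4\log2-\frac{11}4<0.023$, and for $n=3$ we have $\Delta_1=3\log3-\frac{59}{18}<0.019$.

Fix $j$, and let $y=j/n$ and $T/n\sim Beta(j,n-j)$. Then $E[T]=j$ and $\frac d{dx}E(Y_x-j)^+=P(T\leq x)$, so that $\kappa_j(x)=E(x-T)^+-(x-j)^+$. For smooth convex $f$ this means that
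\begin{equation}\label{peano}
\frac12\int_0^n\eta f''d\nu_j=E[f(T)]-f(j)\,.
\end{equation}
Let $X_1(x)=x/j$ and $X_2(x)=(n-j)/(n-x)$, so that $X_1X_2=\rho/\rho(j)$. The logarithmic moments of the Beta distribution are
\begin{align*}
-E\log\frac{n-T}{n-j}&=\frac1{2(n-j)}-\frac1{2n}+g(n-j)-g(n)\,,\\
E\Bigl[\frac{n-T}{n-j}\log\frac{n-T}{n-j}\Bigr]&=\frac1{2(n-j)}-\frac1{2n}-g(n-j)+g(n)\,.
\end{align*}
Applying \eqref{peano} to $-\log(n-x)$, to $(n-x)\log(n-x)$ and, symmetrically, to $x\log x$, we get
\[\int X_1X_2\,d\nu_j=1+\lambda_{n-j}\,,\qquad\int X_1\,d\nu_j=1-\lambda_{n-j}\,,\qquad\int X_2^{-1}d\nu_j=1-\lambda_j\,.\]
Put $\sigma:=(1-y)\lambda_j+y\lambda_{n-j}$. The identities $1=yX_1+(1-y)X_2^{-1}$ and $X_2=yX_1X_2+1-y$ give
\[\int d\nu_j=1-\sigma\qquad\text{and}\qquad\int X_2\,d\nu_j=1+y\lambda_{n-j}-(1-y)\sigma\,.\]
By concavity, $(X_1X_2)^\tau\leq(1-\tau+\tau X_1)(1-\tau+\tau X_2)$. Integrating this yields
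\[M_j(\tau)-1\leq-(1-\tau)(1-\tau y)\sigma+\bigl(\tau^2-\tau(1-\tau)(1-y)\bigr)\lambda_{n-j}\,.\]
Write $u=u(j)=(1-y)/j$ and $w=w(j)=y/(n-j)$. If $\Delta_j$ and $\Delta_{n-j}$ were zero, we would have $\sigma=\frac{u+w}6+\frac1{6n}$ and $\lambda_{n-j}=\frac w6+\frac1{3n}$, whence $y\sigma-(2-y)\lambda_{n-j}=-\frac1{2n}$, and the right hand side would equal
\[-\frac{1-\tau}6(u+w)+\frac\tau6w+\frac{3\tau^2-1}{6n}\,.\]
By \eqref{Delta}, its true value exceeds this by at most
\[\frac{1-\tau}{42}(u+w)+\frac{\tau(1-\tau)}n\Bigl((n-j)\Delta_{n-j}-\frac{ny(u+w)}{42}\Bigr)\,.\]
Now $ny(u+w)=1-y+y^2/(1-y)$ is always at least $2\sqrt2-2>\frac{42}{60}$. It is at least $1$ if $y\geq\frac12$, and in particular if $n-j=1$. So the last bracket is nonpositive by \eqref{Delta}, and (a) follows from $\frac16-\frac1{42}=\frac17$.

We turn to (b). The cases $j=0,n$ are trivial, and by symmetry we may assume that $x>j$. Then
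\[0\leq1-N_{j,\tau}(x)\leq\frac{\rho(j)}{\rho(x)}Q_j\,,\qquad Q_j:=\frac1{\rho(j)}\int_j^n\rho\,d\nu_j=\frac{2n}{\rho(j)}\int_j^n\frac{E(j-Y_s)^+}{(n-s)^2}ds\,.\]
We have to show that $Q_j\leq1$, and that $Q_j\leq\frac89$ for $j\leq n-2$. From
\[\frac d{ds}\,\frac{E(i-Y_s)^+}{n-s}=-\frac{(n-i)P(Y_s<i)}{(n-s)^2}\qquad\text{and}\qquad\sum_{i=1}^jP(Y_s<i)=E(j-Y_s)^+\]
we obtain, with $Y'\sim Bin(n-1,j/n)$,
\[Q_j=\frac2j\sum_{i=1}^j\frac n{n-i}E(i-Y_j)^+\leq\frac{E\bigl[(j-Y_j)(j+1-Y_j)^+\bigr]}{\eta(j)}=P(Y'\leq j)\,.\]
The last step is the binomial identity $E[(j-Y_j)f(Y_j)]=\eta(j)E[f(Y')-f(Y'+1)]$.

Hoeffding \cite[Theorem 4]{Hoe} proved that, among all sums $S$ of a given number of independent indicators with given mean $E[S]\leq j$, where $j$ is an integer, the binomial law minimizes $P(S\leq j)$. If $j\leq n-2$, we compare $Y'$ with a sum of $n-1$ indicators, of which $j+1$ have mean $(j-j/n)/(j+1)\geq j/(j+2)$ and the others vanish. This gives
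\[P(Y'\geq j+1)\geq\Bigl(\frac j{j+2}\Bigr)^{j+1}\geq\frac19\,,\]
since the middle expression is increasing in $j$. This proves (b).

Finally, for $s<1\leq j$ we have $\kappa_j(s)\leq E\binom{Y_s}2=\frac{n-1}{2n}s^2$. So, for $x<1$ and $\tau\geq0$,
\[N_{j,\tau}(x)\leq\nu_j((0,1))\leq\int_0^1\frac{(n-1)s}{n-s}ds\leq\frac12\,,\]
which is (c).
\end{proof}

Two lemmas prepare the proof of Proposition \ref{cells}. The first one, a form of the bathtub principle, eliminates $\bar N$ from the residual.

\begin{lemma}\label{bath}
Fix a point $x$ of a cell on which $e$ is defined, and let $\delta>0$.
\begin{enumerate}[{\normalfont(a)}]
\item If $e\leq0$, $\delta\leq\beta$ and $N_v\geq\abs e/\delta$ for $\beta-\delta<v<\beta$, then
\[R\geq\eta e'+\beta\theta-\Lambda+(c+\delta)e\,.\]
\item If $e\geq0$ and $N_v\leq1-e/\delta$ for $\beta<v<\beta+\delta$, then
\[R\geq\eta e'+\beta\theta-\Lambda+(c-\delta)e\,.\]
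\end{enumerate}
\end{lemma}

\begin{proof}
Adding $e/\delta$ to $v\mapsto N_v(x)$ on the stated interval produces a function $\chi:(0,\infty)\to[0,1]$ with integral $N$. As $1-2v$ is decreasing,
\[N(1-N)=\int_0^N(1-2v)dv\geq\int_0^\infty(1-2v)\chi(v)dv=\int_0^1(1-2v)N_v\,dv+(c\pm\delta)e\,.\]
Both claims now follow from \eqref{barode}.
\end{proof}

\begin{lemma}\label{poly}
For $0\leq\beta\leq\frac12$ and $t:=1-\frac54\beta$ we have:
\begin{enumerate}[{\normalfont(i)}]
\item $A+\frac14\beta\theta^2\geq\frac29\beta\theta$ and $B-\frac14\beta\theta^2\geq\frac1{36}t^2$;
\item $B-\frac14\beta^2\theta\geq C\geq0$;
\item $B+\frac14\beta^2\theta\leq\frac1{14}$ and $B\leq\frac1{16}$;
\item $B-\frac16\beta\theta c-\frac13\beta^2c\geq\frac1{40}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the identities
\begin{align*}
A+\tfrac14\beta\theta^2-\tfrac29\beta\theta&=\beta\bigl(\tfrac14\theta^2-\tfrac{23}{63}\theta+\tfrac17\bigr)\,,\\
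4032\bigl(B-\tfrac14\beta\theta^2-\tfrac1{36}t^2\bigr)&=c\,(8-40\beta+504\beta^2)+9\beta^2\,,\\
168\bigl(B-\tfrac14\beta^2\theta-C\bigr)&=c\,(5-18\beta+35\beta^2)+3\beta^2\,,
\end{align*}
in which the three quadratics in brackets on the right have no real roots. The concave function $168(B+\frac14\beta^2\theta)=5+28\beta-10\beta^2-42\beta^3$ lies below its tangent $11.976-0.16\beta$ at $\beta=\frac25$, and $168B=5+28\beta-52\beta^2<9$. This gives (iii). The left hand side of (iv) equals $\frac5{168}-\frac{\beta^2}7+\frac{\beta^3}3$, whose minimum is $\frac5{168}-\frac4{1029}>\frac1{40}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells} {\normalfont(a)}]
Here $n\geq3$, and on the cell we have $u\leq1$ and $\eta\geq\frac23$. Put
\[\At:=A+\omega\,,\qquad\Bt:=B-\omega\,,\qquad\Ct:=C-2\omega\,.\]
By \eqref{ids} and \eqref{einner},
\[e=-\At u+\Bt w+\frac{\Ct}n\qquad\text{and}\qquad\eta e'+\beta\theta-\Lambda=\At u+\Bt w\,.\]
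Since $-\frac14\beta^2\theta\leq\omega\leq\frac14\beta\theta^2$, Lemma \ref{poly} shows that $0<\Bt\leq\frac1{14}$ and $\Ct\leq\Bt$. We claim that
\begin{equation}\label{claim}
R\geq\beta u\Bigl(\frac14\At^+-3\At^-\Bigr)\,.
\end{equation}

\textit{First case: $e\leq0$.} Then $\beta>0$, since $\beta=0$ gives $e=Bw>0$. Also $\At\geq0$, since $\At<0$ would imply $\omega<0$, $\Ct>0$ and $e>0$. We check that Lemma \ref{bath} (a) applies with $\delta=\frac34\beta$. For $v<\beta$ we have $j(v)\leq k\leq n-2$. As
\[\eta(x)\Bigl(1-\frac{\rho(k)}{\rho(x)}\Bigr)=z\,\frac{n-x}{n-k}\geq z\Bigl(1-\frac z2\Bigr)\,,\]
Proposition \ref{kernel} (b) gives
\[\eta\delta N_v\geq\beta\Bigl(\frac\eta{12}+\frac{2z}3-\frac{z^2}3\Bigr)\,,\qquad\text{whereas}\qquad\eta\abs e\leq\omega+\frac{\eta\beta^2}7\,.\]
For $z>\theta$ we have $\omega\leq0$, and $\abs e\leq\delta N_v$ follows from $\frac\beta7\leq\frac1{12}$. For $z\leq\theta$ it follows from
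\[\frac\omega\beta-\frac{2z}3+\frac{z^2}3=\Bigl(\frac13-\beta\Bigr)z-\frac23z^2\leq\frac{((1-3\beta)^+)^2}{24}\leq\frac c{18}\leq\eta\Bigl(\frac1{12}-\frac\beta7\Bigr)\,.\]
With $t=c+\delta=1-\frac54\beta\geq\frac38$ we conclude that
\[R-\frac14\beta\At u\geq\beta\At u+(1+t)\Bt w+\frac{t\Ct}n\,.\]
The right hand side is nonnegative if $\omega\leq0$. It is affine in $\omega$, so it remains to check it for $\omega=\frac14\beta\theta^2$. In that case $\Ct=-\frac16\beta\theta(1+\beta)$, and Lemma \ref{poly} (i) gives
\[4\beta\At(1+t)\Bt\geq\frac{11}9\cdot\frac{\beta^2\theta t^2}{36}\geq\theta(1+\beta)^2\,\frac{\beta^2\theta t^2}{36}=t^2\Ct^2\,,\]
because $\theta(1+\beta)^2\leq\frac{32}{27}$. Since $uw=n^{-2}$, the inequality between the arithmetic and geometric means yields \eqref{claim}.

\textit{Second case: $e>0$.} For $\beta<v<1$ we have $j(v)\geq k+1\geq2$, so that $N_v\leq\frac89$. Lemma \ref{bath} (b) with $\delta=9e$ gives
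\[R\geq\At u+\Bt w+ce-9e^2\,.\]
Let $e_1:=\Bt w+\Ct/n$. Then $e_1>0$: if $\At\geq0$ this follows from $e\leq e_1$, and otherwise from $\Ct>0$. Using $(w+1/n)^2=w/\eta$, we get
\[9e_1^2\leq9\Bt^2\frac w\eta\leq\frac{27}2\Bt^2w\leq\Bt w\,.\]
If $\At\geq0$, this shows that $R\geq\At u$. If $\At<0$, then $z>\theta$, $\beta<\frac37$ and
\begin{equation}\label{small}
\At^-\leq\frac{\beta^2(3-7\beta)}{28}\leq\min\Bigl(\frac1{343},\frac\beta9\Bigr)\,.
\end{equation}
In this case $e=\At^-u+e_1$ and $c>\frac17$, so that
\[R\geq-2\beta\At^-u-9(\At^-u)^2+(c-18\At^-u)e_1\geq-3\beta\At^-u\,.\]
This completes the proof of \eqref{claim}.

If $\At\geq0$ on the whole cell, we are done. Otherwise, $\At\geq0$ for $z\leq\theta$, and the graph of $\At^-$ is a parabolic arc over a subinterval of $(\theta,1)$. By \eqref{small},
\[\int_\theta^1\At^-dz\leq\frac23\cdot\frac\beta{343}\,,\qquad\text{while}\qquad\int_0^\theta\At\,dz=\frac{\beta\theta^3}6+\frac{\beta^2\theta}7\geq\frac{\beta\theta}7(\theta^2+\beta)\geq\frac{3\beta}{56}\,.\]
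Now $u\,d\rho=dx/(n\eta)$, and $\eta$ varies at most by a factor $2$ on the cell. Since
\[\frac14\cdot\frac3{56}>2\cdot3\cdot\frac2{3\cdot343}\,,\]
integration of \eqref{claim} proves the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells} {\normalfont(b)}]
On $(0,1)$ we have $N_v=1$ for $v<\beta$, and $N_v\leq\frac12$ for $\beta<v\leq\frac12$ by Proposition \ref{kernel} (c). Also, $-\beta\leq e\leq\bar e:=\frac12\beta c^+\leq\frac14c^+$ by \eqref{efirst}. So Lemma \ref{bath} applies with $\delta=\abs e$ if $e<0$, with $\delta=2e$ if $e>0$, and trivially if $e=0$. It gives
\[R\geq\eta e'+e-f\,,\qquad\text{where}\quad f:=\Lambda-\beta\theta+2\beta e+e^2+(e^+)^2\,.\]
With $r(x):=\rho(x)/\rho(1)=(n-1)x/(n-x)$ we have $(\eta e'+e)dr=d(re)$. Hence, it suffices to prove that
\begin{equation}\label{goal}
\int_0^xf\,dr\leq r(x)e(x)\quad\text{for }0<x<1\qquad\text{and}\qquad\int_0^1f\,dr\leq D(1,\beta)\,.
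\end{equation}

Let $x_1:=(2+c^+)/3$. For $x<x_1$ we have $\beta+e=\frac32\beta x\leq1$. Put $s=(x-\theta)^+$, so that $\Lambda=2\beta x-2s$ and $\beta\leq1-x+s$. As $\eta\geq x(1-x/2)$,
\begin{align*}
\eta e'+e-f&\geq\beta x\Bigl(1-\frac34x-\frac94\beta x\Bigr)+2s-(e^+)^2\\
&\geq\beta x\Bigl(1-\frac32x\Bigr)^2-(e^+)^2+s\Bigl(2-\frac94\beta x^2\Bigr)\geq0\,.
\end{align*}
In the last step we used that $\frac94\beta x^2\leq\frac32$ and that $e>0$ implies $\beta<\frac12<x$. This proves the first part of \eqref{goal} for $x\leq x_1$.

For the rest we need three estimates, in which $u=u(1)=1-\frac1n$ and $w=w(1)$. The derivative $r'$ is convex and at most $\frac n{n-1}=u+w+\frac2n\leq2$. The function $\Lambda-\beta\theta(1+c(2x-1))$ is concave and orthogonal in $L^2(0,1)$ to all affine functions. Unless it vanishes, it therefore has the sign pattern $-,+,-$. Subtracting from $r'$ its chord through the two sign changes shows that the integral of this function against $r'$ is nonpositive. Moreover,
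\[\int_0^1(2x-1)dr=2n-1-2n(n-1)\log\frac n{n-1}=\lambda_{n-1}\,,\]
with $\lambda_j$ as in the proof of Proposition \ref{kernel}. Our first estimate is thus
\begin{equation}\label{b1}
\int_0^1(\Lambda-\beta\theta)dr\leq\beta\theta c\,\lambda_{n-1}\,,\qquad0\leq\lambda_{n-1}\leq\frac w6+\frac1{3n}\leq\frac14\,.
\end{equation}
Second, on $[\frac23,1]$ the function $\beta\theta-\Lambda$ is positive only for $x>1-\frac\beta2$, and its positive part has Lebesgue integral at most $\frac14\beta^2\theta$ there. With \eqref{b1} this gives
\begin{equation}\label{b2}
\int_0^x(\Lambda-\beta\theta)dr\leq\frac{\beta\theta c^+}4+\frac{\beta^2\theta}2\qquad\text{for }x\geq\frac23\,.
\end{equation}
Third, $r(x)\geq\frac x{2-x}\geq\frac x2+\frac{x^2}4$ and $r(x)\geq ux$, so that
\begin{align}\label{b3}
\int_0^{2/3}(2\beta e+e^2)dr&=-\beta^2\int_0^{2/3}\Bigl(1-\frac94x^2\Bigr)dr\notag\\
&=-\frac92\beta^2\int_0^{2/3}xr(x)dx\leq-\beta^2\max\Bigl(\frac14,\frac{4u}9\Bigr)\,.
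\end{align}

On $[\frac23,1]$ we have $0\leq2\beta e+2e^2\leq\bar e$, since $\beta+\bar e\leq\frac12$ whenever $\bar e>0$. Also $r(\frac23)\geq\frac12$. Hence, for $x\geq x_1$, \eqref{b2} and \eqref{b3} yield
\[\int_0^xf\,dr\leq\frac{\beta\theta c^+}4+\frac{\beta^2c}4+\bar e\Bigl(r(x)-\frac12\Bigr)\leq\bar e\,r(x)=r(x)e(x)\,.\]
This finishes the first part of \eqref{goal}.

We come to the second part. If $\beta\geq\frac12$, then $e=0$ on $[\frac23,1]$, and \eqref{b1} and \eqref{b3} give $\int_0^1f\,dr\leq-\frac1{16}$. On the other hand, with $A,B,C$ evaluated at $1-\beta$, parts (ii) and (iii) of Lemma \ref{poly} show that
\[D(1,\beta)=Aw-Bu-\frac Cn\geq-B\geq-\frac1{16}\,.\]
If $\beta<\frac12$, then
\[\int_{2/3}^1(2\beta e+2e^2)dx=\beta^2\Bigl(\frac c3-\frac{c^3}9\Bigr)\leq\beta^2\min\Bigl(\frac29,\frac c3\Bigr)\,.\]
Together with \eqref{b1}, \eqref{b3} and $r'\leq u+w+\frac2n$ this implies
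\[\int_0^1f\,dr\leq\beta\theta c\Bigl(\frac w6+\frac1{3n}\Bigr)-\frac29\beta^2u+\frac{\beta^2c}3\Bigl(w+\frac2n\Bigr)\,.\]
By Lemma \ref{poly} (iv), $uw=n^{-2}$ and $\beta c\leq\frac18$, we finally obtain
\[D(1,\beta)-\int_0^1f\,dr\geq\frac5{63}\beta^2u+\frac w{40}-\frac{2\beta^2c}{3n}\geq\frac\beta n\Bigl(\frac2{\sqrt{504}}-\frac1{12}\Bigr)\geq0\,.\qedhere\]
\end{proof}

\end{document}
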